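\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dE}{d_{\mathcal{E}}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\osc}{\operatorname{osc}}
\begin{document}

\title{Exact Gaussian tails for Markovian rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cass and Ogrodnik proved a tail bound $C\exp(-cR^{2(1-1/p)})$ for the accumulated local $p$-variation of a Markovian rough path. We show that the tail is exactly Gaussian, and we compute its constant from the intrinsic metric for every measurable coefficient matrix. The upper bound is non-asymptotic, and its correction term, of order $R\log R$ in the exponent, is optimal. The result holds for all $p>2$ and for Taylor's critical variation function. For a natural class of initial laws it needs neither a lower ellipticity bound nor a heat kernel. We also find the exact tail constant for the number of intervals in the greedy partition.
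\end{abstract}

\section{Introduction}

Rough path theory \cite{Lyons1998} solves the equation
\[
dY_t=V(Y_t)\,d\X_t,\qquad Y_0=y_0,
\]
one sample path at a time. To obtain moments of the solution one must therefore integrate a deterministic estimate. For linear equations, and for the derivative of the flow, the appropriate estimate is the bound $C\exp(CM)$ of Cass, Litterer and Lyons \cite{CLL2013}; see also \cite{FrizRiedel2013}. Here
\[
M=M(\X,[0,T])=\sup\Big\{\sum_i\|\X\|^p_{p\text{-var};[t_i,t_{i+1}]}:\ \max_i\|\X\|_{p\text{-var};[t_i,t_{i+1}]}\le1\Big\}
\]
is the accumulated local $p$-variation, the supremum being over partitions of $[0,T]$. It is comparable to the number $N$ of steps in the greedy partition, in which each step uses up one unit of $p$-variation. For Gaussian rough paths the tails of $M$ and $N$ are estimated in \cite{CLL2013} by isoperimetry.

We are concerned with the Markovian rough paths of Friz and Victoir \cite{FV2008,FV2010}. These are the diffusions with generator $\sum_{i,j}U_i(a^{ij}U_j\,\cdot)$ on a free nilpotent group $\g$, where $a$ is measurable and $\Lambda^{-1}I\le a\le\Lambda I$. For this class Cass and Ogrodnik \cite{CO} proved that
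\begin{equation}\label{old}
\PP^{a,x}(M>R)\le C\exp\big(-cR^{2(1-1/p)}\big),\qquad p>2.
\end{equation}
The published version of their paper also gives a better-than-exponential bound for a class of Dirichlet forms on locally compact spaces. By a criterion of Chevyrev and Lyons \cite{CL2016}, a bound of this kind shows that the expected signature determines the law of the signature. We know of no sharper estimate than (\ref{old}) in the literature. Its exponent is below $4/3$ for $p<3$, and it tends to $1$ as $p\downarrow2$.

The exponent $2$, with an unspecified constant, is not hard to reach. It is enough to run the Laplace transform argument of \cite{CO} along the $p$-variation greedy times, using the Fernique estimate of \cite[Chapter 16]{FV2010}. Our aim is to determine the tail. The main result, Theorem \ref{main thm}, states that
\begin{equation}\label{intro upper}
\PP^{a,x}(M>R)\le C\exp\Big(-\frac{\kappa^2R^2}{4T}+CR\log\Big(2+\frac RT\Big)\Big)\qquad\text{for all }R,T>0,
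\end{equation}
where $C$ depends only on $\g$, $p$ and $\Lambda$, and that for every $a$, $x$ and $T$
\begin{equation}\label{intro limit}
\lim_{R\to\infty}\frac1{R^2}\log\PP^{a,x}(M>R)=-\frac{\kappa^2}{4T},
\qquad
\kappa=\inf_{y\ne z}\frac{d^a(y,z)}{d_{CC}(y,z)^p\wedge1}.
\end{equation}
Here $d^a$ is the intrinsic metric and $d_{CC}$ the Carnot--Carath\'eodory metric. If the variation is itself measured with $d^a$, then $\kappa=1$. Theorem \ref{N thm} gives the corresponding limit for $N$.

Neither error term can be improved in general. The term $R\log R$ is already present for the Brownian rough path (Example \ref{BM}), and the convergence in (\ref{intro limit}) can be arbitrarily slow (Proposition \ref{slow}).

The hypotheses can also be weakened in two ways. First, $r^p$ may be replaced by Taylor's function $r^2/\log\log(1/r)$ \cite{Taylor1972}, the threshold beyond which Brownian variation becomes infinite. Second, if the process is started from a suitable density, the lower bound on $a$ can be dropped and Haar measure can be replaced by a general measure. In this form the theorem applies to symmetric diffusions with bounded diffusivity on doubling metric spaces, with no assumption of volume doubling or of a Poincar\'e inequality. In particular it covers stationary diffusions of this type.

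The sample path large deviation principle of \cite{FV2008} does not yield (\ref{intro limit}) directly, because $M$ is not homogeneous: on the event $\{M>R\}$ the path makes a number of excursions that grows with $R$. Our proof rests on the following observations.

\begin{enumerate}
\item The functional $M$ is the ordinary $p$-variation sum for the truncated metric $d_{CC}\wedge1$. One way to make it large is to travel back and forth between two points, and $\kappa$ selects the best pair. Varadhan's formula, in the forms due to Ram\'{\i}rez, Hino and Ariyoshi \cite{Ramirez2001,HR2003,AH2005}, then gives the lower bound.

\item For the upper bound we charge each increment a fixed fee, and a further fee proportional to its duration. A renewal argument shows that the resulting functional has a small exponential moment, even when the second fee is barely above the critical one. With the fixed fee alone this is \L ochowski's truncated variation. Bednorz and \L ochowski \cite{BL2015} proved Gaussian concentration for the truncated variation of certain real diffusions, with unspecified constants, by chaining and the Markov property; Lemma \ref{cell} is a chaining estimate of their kind. The idea of comparing an increment with its duration comes from Taylor \cite{Taylor1972}. For Taylor's variation in the context of rough paths see \cite{FO2010,FV2010}.

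\item No stopping times are needed to bound $M$. Expectations can therefore be replaced throughout by operator norms on $L^2$, and heat kernel bounds by the Davies--Gaffney inequality.
\end{enumerate}

We record two applications in Corollary \ref{appl}. Any quantity bounded by $C\exp(CM)$, such as the Jacobian of the flow, has at most log-normal moment growth. The $n$-th level of the signature decays in mean at the Brownian rate $(CT/n)^{n/2}$.

Section \ref{rough path} contains the deterministic preliminaries, and Section \ref{markov} the facts about Dirichlet forms that we quote. In Section \ref{ld} we turn a Gaussian bound for one increment into a bound, with the same constant, for a supremum over all partitions. The tail estimates are proved in Section \ref{main}.

\section{Rough paths and their variation}\label{rough path}

Let $\g$ be the free nilpotent Lie group over $\mathbb R^m$ of a fixed step, at least two, with identity $0$. Let $U_1,\dots,U_m$ be its generating left-invariant vector fields and $d_{CC}$ the associated Carnot--Carath\'eodory metric. When the step is $\lfloor p\rfloor$, a weakly geometric $p$-rough path is a continuous path of finite $p$-variation in $(\g,d_{CC})$; see \cite{FV2010}. Only the metric structure will matter, so in this section $(E,d)$ is any metric space.

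We write Taylor's function as
\[
\psi(r)=\frac{r^2}{\ell(r)},\qquad \ell(r)=\log\log\big(e^e\vee r^{-1}\big),\qquad\psi(0)=0 .
\]
Thus $\psi(r)\le r^2$, with equality for $r\ge1$. The ratio $\psi(r)/r$ is increasing, and $\psi(Lr)\le C_L\psi(r)$ for each $L\ge1$.

\begin{definition}
A \emph{gauge} is a strictly increasing, unbounded, locally Lipschitz function $\varphi:[0,\infty)\to[0,\infty)$ such that $\varphi\le C\psi$ on $[0,1]$ for some $C$. We put $\bar\varphi=\varphi\wedge1$.
\end{definition}

The main examples are $\varphi(r)=r^p$ with $p>2$, and $\varphi=\psi$. For every gauge, $\bar\varphi$ is Lipschitz and $\bar\varphi\le C\psi$ on $[0,\infty)$.

We regard a partition $\mathcal P$ as a finite set of non-overlapping closed intervals. For a continuous path $\x:[0,T]\to E$ let
\[
\omega(s,t)=\sup_{\mathcal P\text{ of }[s,t]}\ \sum_{[u,v]\in\mathcal P}\varphi\big(d(\x_u,\x_v)\big).
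\]

\begin{definition}
Suppose that $\omega(0,T)<\infty$. The \emph{accumulated local $\varphi$-variation} $M(\x,[s,t])$ is the supremum of $\sum_{[u,v]\in\mathcal P}\omega(u,v)$ over those partitions of $[s,t]$ in which every interval has $\omega(u,v)\le1$. The \emph{greedy times} are $\tau_0=0$ and $\tau_{n+1}=\inf\{t\ge\tau_n:\omega(\tau_n,t)\ge1\}\wedge T$, and $N(\x,[0,T])=\sup\{n:\tau_n<T\}$.
\end{definition}

For $\varphi(r)=r^p$ these are the functionals of \cite{CLL2013,CO}.

\begin{lemma}\label{identity}
Let $\x$ be a continuous path for which the right-hand side of (\ref{M formula}) is finite. Then $\omega$ is finite, superadditive and continuous, $N\le M$, and
\begin{equation}\label{M formula}
M(\x,[0,T])=\sup_{\mathcal P\text{ of }[0,T]}\ \sum_{[u,v]\in\mathcal P}\bar\varphi\big(d(\x_u,\x_v)\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $f(u,v)=\varphi(d(\x_u,\x_v))$ is bounded and uniformly continuous, with modulus $\varpi$, say. Since $f\le C(f\wedge1)$, we have $\omega(0,T)<\infty$. Superadditivity is clear. Inserting the point $t$ into a partition of $[s,u]$ shows that
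\[
0\le\omega(s,u)-\omega(s,t)-\omega(t,u)\le\varpi\big((t-s)\wedge(u-t)\big),\qquad s\le t\le u.
\]
Suppose that $\omega(t,t+h)>\delta>0$ for all small $h>0$. By continuity of $f$, for each such $h$ there is $h'\in(0,h)$ with $\omega(t+h',t+h)>\delta$. Iterating contradicts $\omega(0,T)<\infty$. Hence $\omega(t,t+h)\to0$ as $h\downarrow0$, and likewise $\omega(t-h,t)\to0$. So $\omega$ is continuous in each variable. Being monotone in each, it is continuous. The greedy partition now shows that $N\le M$.

On an interval with $\omega\le1$ we have $f=f\wedge1$, which gives ``$\le$'' in (\ref{M formula}). For the converse, note that $M(\x,[u,v])\ge\omega(u,v)\wedge1$. This is trivial if $\omega(u,v)\le1$, and otherwise it follows by using the greedy partition of $[u,v]$. Since $\omega\ge f$ and $M$ is superadditive, we obtain ``$\ge$''.
\end{proof}

\section{Markovian rough paths and symmetric diffusions}\label{markov}

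From now on $(E,d)$ is complete and connected, has more than one point, and is \emph{doubling}: there are $C,Q$ such that, for $u\ge1$ and $\delta>0$, a $\delta$-separated subset of a ball of radius $u\delta$ has at most $Cu^Q$ points. We write $B(y,r)$ for open balls.

Let $\mu$ be a Radon measure of full support, and let $\mathcal E$ be a strongly local regular Dirichlet form on $L^2(\mu)$. Its energy measure is normalised by $\mathcal E(f,f)=\int d\Gamma(f)$. We write $P_t$ for the semigroup and $\X$ for the associated diffusion, which we assume to be conservative. The intrinsic distances between points and between sets are
\begin{align*}
\dE(y,z)&=\sup\{f(y)-f(z):f\text{ continuous},\ d\Gamma(f)\le d\mu\},\\
\D(A,A')&=\sup\Big\{\operatorname*{ess\,inf}_Af-\operatorname*{ess\,sup}_{A'}f:f\text{ bounded},\ d\Gamma(f)\le d\mu\Big\},
\end{align*}
where $f$ ranges over functions locally in the domain of $\mathcal E$. Let $\mathcal O$ be the family of non-empty bounded open sets.

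The first assertion below is the Davies--Gaffney inequality \cite[Theorem 1.2]{ERSZ}. The second is the theorem of Ariyoshi and Hino \cite{AH2005}, which extends \cite{HR2003}; see also \cite{ERS}.

\begin{theorem}
Let $A,A'\in\mathcal O$. If $f,f'\in L^2(\mu)$ vanish outside $A$ and $A'$ respectively, then
\begin{equation}\label{DG}
|\langle f,P_tf'\rangle|\le e^{-\D(A,A')^2/4t}\,\|f\|_2\|f'\|_2\qquad(t>0).
\end{equation}
Moreover,
\begin{equation}\label{AH}
\lim_{t\downarrow0}4t\log\langle1_A,P_t1_{A'}\rangle=-\D(A,A')^2 .
\end{equation}
\end{theorem}

We consider two hypotheses, in which $\Lambda\ge1$ is a constant.
\begin{description}
\item[(H1)] $\D(A,A')\ge\Lambda^{-1/2}d(A,A')$ for all $A,A'\in\mathcal O$.
\item[(H2)] $\Lambda^{-1/2}d\le\dE\le\Lambda^{1/2}d$, and volume doubling and the scale-invariant Poincar\'e inequality for $\mathcal E$ hold uniformly over all $\dE$-balls.
\end{description}

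In the next theorem the bounds are due to Sturm \cite{Sturm1995,Sturm1996} (for the upper bound see also \cite{CS2008}), and the limit to Ram\'{\i}rez \cite{Ramirez2001}.

\begin{theorem}
Assume (H2). Then $P_t$ has a continuous kernel $p(t,y,z)$, the diffusion can be started from every point with this transition density, and
\begin{align}
p(t,y,z)&\le\frac{C}{\mu(B(y,\sqrt t))}\Big(1+\frac{\dE(y,z)^2}t\Big)^{C}e^{-\dE(y,z)^2/4t},\label{HKU}\\
p(t,y,z)&\ge\frac{1}{C\mu(B(y,\sqrt t))}\,e^{-Cd(y,z)^2/t}.\label{HKL}
\end{align}
Here $C$ depends only on the constants in (H2). Furthermore $4t\log p(t,y,z)\to-\dE(y,z)^2$ as $t\downarrow0$, for all $y,z$.
\end{theorem}

Integrate the kernel over $A\times A'$. Bound the integral above by (\ref{HKU}), and below by the pointwise limit and Egorov's theorem. Comparison with (\ref{AH}) shows that under (H2)
\begin{equation}\label{D=d}
\D(A,A')=\inf_{y\in A,\,z\in A'}\dE(y,z),\qquad A,A'\in\mathcal O.
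\end{equation}
In particular (H2) implies (H1).

\begin{example}[Markovian rough paths]\label{MRP}\rm
Let $(E,d)=(\g,d_{CC})$ and let $\mu$ be Haar measure. Let $\Xi(\Lambda)$ be the set of measurable fields $a$ of symmetric matrices with $\Lambda^{-1}I\le a(y)\le\Lambda I$ for all $y$. For $a\in\Xi(\Lambda)$ the closure of
\begin{equation}\label{form}
\mathcal E^a(f,f)=\sum_{i,j=1}^m\int_\g a^{ij}\,U_if\,U_jf\,d\mu,\qquad f\in C_c^\infty(\g),
\end{equation}
satisfies (H2), with constants depending only on $\g$ and $\Lambda$ (\cite{FV2008}, \cite[Chapter 16]{FV2010}). We write $d^a$ for $\dE$, and $\PP^{a,x}$ for the law of $\X$ started at $x$. This is the setting of (\ref{old}). One may also take $d=d^a$.
\end{example}

\begin{example}[Degenerate coefficients]\rm
On $(\g,d_{CC})$ let $\mu$ be any Radon measure of full support, and suppose only that $0\le a\le\Lambda I$. Whenever (\ref{form}) is closable and the diffusion is conservative, (H1) holds. Indeed, mollify $\Lambda^{-1/2}\big(d(\cdot,A')\wedge d(A,A')\big)$ by averaging its left translates. This gives bounded smooth functions with $d\Gamma(f)\le d\mu$ which converge to it locally uniformly.
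\end{example}

\begin{definition}
For a gauge $\varphi$ we set
\[
\kappa=\inf\Big\{\frac{\D(A,A')}{\bar\varphi(d(A,A'))}:A,A'\in\mathcal O,\ d(A,A')>0\Big\}.
\]
\end{definition}

Under (H1) we have $\kappa>0$, because $\bar\varphi$ is Lipschitz. If $\kappa=\infty$, then (\ref{DG}) shows that $\X$ is constant for almost every starting point. We exclude this trivial case. Under (H2), using (\ref{D=d}) and letting $A,A'$ shrink to points, we find that
\begin{equation}\label{kappa}
\kappa=\inf_{y\ne z}\frac{\dE(y,z)}{\bar\varphi(d(y,z))}.
\end{equation}

\section{A sharp large deviations bound}\label{ld}

We begin with a computation that shows what form an upper bound must take.

\begin{example}[Brownian motion]\label{BM}\rm
In Example \ref{MRP} take $a=I$, $m\ge3$ and $\varphi(r)=r^p$, so that $\kappa=1$. The first level $X$ of $\X$ is a Brownian motion with covariance $2tI$, and $d_{CC}(\X_s,\X_t)\ge|X_t-X_s|$. Since $\int_u^\infty s^{m-1}e^{-s^2/2}ds\ge u^{m-2}e^{-u^2/2}$, we have
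\[
\PP^{I,x}(|X_h-X_0|\ge1)\ge c\,h^{1-m/2}e^{-1/4h}.
\]
Divide $[0,T]$ into $n=\lfloor R\rfloor+1$ equal intervals. If $X$ moves by at least $1$ across each of them, then $M>R$ by (\ref{M formula}). By independence, for $R\ge1$,
\[
\log\PP^{I,x}(M>R)\ge-\frac{R^2}{4T}+\frac{m-2}2\,R\log R-C_TR .
\]
\end{example}

So the polynomial factor in the tail of one increment produces a term of order $R\log R$. We shall show that nothing larger is ever needed.

\subsection{Tails for one increment}

Let $I=[s,t]$, and let $H\ge0$ be a Borel functional of the path on $I$. Shift it to a functional $H^0$ of the path on $[0,t-s]$, and put $T_Hf(x)=\EE^x[H^0f(\X_{t-s})]$. We define
\[
\UU^\infty_I[H]=\sup_{x\in E}T_H1(x),\qquad
\UU^2_I[H]=\sup\big\{\langle f,T_Hf'\rangle:f,f'\ge0,\ \|f\|_2,\|f'\|_2\le1\big\}.
\]
The first of these is used only under (H2). Let $\UU$ denote either of them.

Each $\UU_I$ is a supremum of integrals against measures of mass at most one. It is therefore monotone, positively homogeneous and subadditive. By H\"older's inequality and monotone convergence, if $Z_k,c_k,w_k\ge0$ and $\sum_kw_k\le1$, then
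\begin{equation}\label{Holder}
\UU_I[e^{Z_k}]\le e^{c_k}\text{ for all }k\quad\Longrightarrow\quad\UU_I\big[e^{\sum_kw_kZ_k}\big]\le e^{\sum_kw_kc_k}.
\end{equation}
If $H$ and $H'$ are functionals of the path on $[s,t]$ and $[t,u]$, the Markov property gives $T_{HH'}=T_HT_{H'}$. As $\UU$ is an operator norm,
\begin{equation}\label{submult}
\UU_{[s,u]}[HH']\le\UU_{[s,t]}[H]\ \UU_{[t,u]}[H'].
\end{equation}
In particular, enlarging $I$ does not increase $\UU_I[H]$.

\begin{definition}\label{cost}
A \emph{Gaussian cost} for $\UU$ is a symmetric function $\rho$ on $E\times E$, vanishing on the diagonal, for which there are constants $L,C_0,\nu\ge1$ with the following properties: $\rho$ is $L$-Lipschitz in each variable, $d\le L\rho$, and
\begin{equation}\label{G}
\UU_{[0,t]}\big[1_{\{\rho(\X_0,\X_t)\ge r\sqrt t\}}\big]\le C_0(1+r)^\nu e^{-r^2/4}\qquad(r\ge0,\ t>0).
\end{equation}
\end{definition}

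We do not require $\rho$ to satisfy the triangle inequality.

\begin{lemma}\label{cost exists}
(i) Under (H2), $\rho=\dE$ is a Gaussian cost for $\UU^\infty$, with constants depending only on those in (H2).

(ii) Under (H1), let $g(r)=\max\{\kappa\bar\varphi(r),\Lambda^{-1/2}r\}$. Then $\rho=g(d)$ is a Gaussian cost for $\UU^2$.

In both cases $\kappa\bar\varphi(d)\le\rho$.
\end{lemma}

\begin{proof}
Only (\ref{G}) needs proof. We use the elementary bound
\begin{equation}\label{shells}
\sum_{k\ge0}(1+r+k)^\nu e^{-(r+k)^2/4}\le C_\nu(1+r)^\nu e^{-r^2/4},\qquad r\ge0.
\end{equation}

(i) By volume doubling, the shell $\{r+k\le\dE(x,\cdot)/\sqrt t<r+k+1\}$ has measure at most $C(1+r+k)^C\mu(B(x,\sqrt t))$. Integrate (\ref{HKU}) over these shells and apply (\ref{shells}).

(ii) Choose $L\ge\Lambda^{1/2}$ such that $g$ is $L$-Lipschitz. By (H1) and the definition of $\kappa$, we have $\D(A,A')\ge g(d(A,A'))$ for all $A,A'\in\mathcal O$. Put $\delta=\sqrt t/(1+r)$. Take a maximal $\delta$-separated set $(y_i)$ and a Borel partition $(E_i)$ of $E$ with $E_i\subset B_i:=B(y_i,\delta)$. Let $r_{ij}=g(d(B_i,B_j))/\sqrt t$.

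If $y\in E_i$, $z\in E_j$ and $\rho(y,z)\ge r\sqrt t$, then $r_{ij}\ge r':=(r-4L/(1+r))^+$. Note that $r'^2\ge r^2-8L$. Let $H$ be the indicator in (\ref{G}). By (\ref{DG}),
\[
\langle f,T_Hf'\rangle\le\sum_{i,j:\ r_{ij}\ge r'}e^{-r_{ij}^2/4}\,\|f1_{E_i}\|_2\|f'1_{E_j}\|_2 .
\]
The matrix here is symmetric, so Schur's test bounds $\UU^2_{[0,t]}[H]$ by its largest row sum. If $r_{ij}\le s$, then $d(y_i,y_j)\le(Ls(1+r)+2)\delta$. For each $i$ this happens for at most $C(1+r)^Q(1+s)^Q$ indices $j$. Grouping the indices by the integer part of $r_{ij}-r'$ and using (\ref{shells}), we see that every row sum is at most $C(1+r)^{2Q}e^{-r'^2/4}$. This proves (\ref{G}).
\end{proof}

For the rest of this section $\rho$ is any Gaussian cost for $\UU$. Constants $C$ may change from line to line, and depend only on $L,C_0,\nu$ unless we say otherwise. Use (\ref{G}) in the identity $e^{uY}=1+\int_0^\infty ue^{ur}1_{\{Y\ge r\}}dr$, with $Y=\rho(\X_0,\X_t)/\sqrt t$ and $u=\lambda\sqrt t$. Since $ur-r^2/4=u^2-(r-2u)^2/4$, the result is at most $C(1+u)^{\nu+1}e^{u^2}$. Hence
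\begin{equation}\label{mgf}
\UU_{[0,t]}\big[e^{\lambda\rho(\X_0,\X_t)}\big]\le C(1+\lambda^2t)^\nu e^{\lambda^2t}\qquad(\lambda,t>0).
\end{equation}

\subsection{Tails for sums of increments}

We first treat short time intervals, on which constants are unimportant. Write $\osc(I)=\sup_{u,v\in I}d(\X_u,\X_v)$.

\begin{lemma}\label{cell}
Let $\lambda>0$, $\beta\ge1$ and $|I|\le\lambda^{-2}$, and put
\[
\xi_I=\sup_{\mathcal P\text{ of }I}\ \sum_{[u,v]\in\mathcal P}\big(\lambda L\,d(\X_u,\X_v)-\beta\big)^+ .
\]
Then $\UU_I[e^{\xi_I}]\le1+Ce^{-\beta}$.
\end{lemma}

\begin{proof}
Let $w_n=2^{-n/2}/4$ for $n\ge0$, so that $\sum w_n\le1$. We first show that for every interval $J$ and every $\gamma>0$
\begin{equation}\label{osc}
\UU_J\big[\exp(\gamma|J|^{-1/2}\osc(J))\big]\le C_\gamma .
\end{equation}
Let $\Delta_n$ be the largest $d$-increment across the $2^n$ dyadic subintervals of $J$ of generation $n$. By continuity, $\osc(J)\le2\sum_n\Delta_n$. So the exponent in (\ref{osc}) is at most $\sum w_nY_n$, where $Y_n=8\gamma(2^{-n}|J|)^{-1/2}\Delta_n$. Bounding the maximum by a sum, and using $d\le L\rho$ and (\ref{mgf}), we get $\UU_J[e^{Y_n}]\le2^nC_\gamma$. Now (\ref{Holder}) gives (\ref{osc}).

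Let $\mathcal D_n$ be the set of dyadic subintervals of $I$ of generation $n$. Consider the intervals of a partition $\mathcal P$ whose lengths lie in $(2^{-n-1}|I|,2^{-n}|I|]$. Each of them overlaps at most two members of $\mathcal D_n$, and its increment is at most the sum of their oscillations. Each member of $\mathcal D_n$ overlaps at most three of them. Therefore
\[
\xi_I\le\sum_nw_nZ_n,\qquad Z_n=\sum_{J\in\mathcal D_n}Z_J,\qquad Z_J=12\cdot2^{n/2}\big(\lambda L\osc(J)-\beta/2\big)^+ .
\]
For $J\in\mathcal D_n$ we have $2^{n/2}\lambda\le|J|^{-1/2}$. So (\ref{osc}), with $\gamma=12L$, gives
\[
\UU_J[e^{Z_J}]\le1+C\exp(-6\beta2^{n/2}).
\]
By (\ref{submult}), $\log\UU_I[e^{Z_n}]\le C2^n\exp(-6\beta2^{n/2})$. By (\ref{Holder}),
\[
\log\UU_I[e^{\xi_I}]\le C\sum_n2^{n/2}\exp(-6\beta2^{n/2})\le Ce^{-\beta},
\]
and the lemma follows.
\end{proof}

The next proposition is the key step. In view of (\ref{mgf}), the critical fee per unit time is $\lambda^2$. We can come within a factor $1+\varepsilon$ of it at the price of a fixed fee that is only logarithmic in $1/\varepsilon$.

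\begin{proposition}\label{renewal}
There is a constant $\beta_0\ge3$ with the following property. For $\lambda,T>0$ and $0<\varepsilon\le1$, let
\[
Z(\lambda,\varepsilon)=\sup_{\mathcal P\text{ of }[0,T]}\ \sum_{[u,v]\in\mathcal P}\Big(\lambda\rho(\X_u,\X_v)-(1+\varepsilon)\lambda^2(v-u)-\beta_0\log\frac e\varepsilon\Big)^+ .
\]
Then $\UU_{[0,T]}[e^{Z(\lambda,\varepsilon)}]\le\exp\big(\varepsilon(1+\lambda^2T)\big)$.
\end{proposition}

\begin{proof}
Put $\beta=\frac13\beta_0\log(e/\varepsilon)\ge1$, $n=\lceil\lambda^2T\rceil$ and $s_j=jT/n$. Call the intervals $[s_j,s_{j+1}]$ \emph{cells}. Since $1-1/n<\lambda^2T/n\le1$, we have
\begin{equation}\label{grid}
l-1\le\lambda^2(s_{i+l}-s_i)\le l\qquad(0\le i<i+l\le n).
\end{equation}
For $i\le j$ let $\zeta_{ij}=\lambda\rho(\X_{s_i},\X_{s_j})-(1+\varepsilon)\lambda^2(s_j-s_i)-\beta$.

Fix $\mathcal P$ and let $[u,v]\in\mathcal P$. If $[u,v]$ contains no grid point, then it lies in a cell, and its summand is at most $(\lambda Ld(\X_u,\X_v)-\beta)^+$. Otherwise let $s_i\le s_j$ be the first and last grid points in $[u,v]$. As $\rho$ is $L$-Lipschitz in each variable, the summand is at most
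\[
\big(\lambda Ld(\X_u,\X_{s_i})-\beta\big)^++\zeta_{ij}^++\big(\lambda Ld(\X_{s_j},\X_v)-\beta\big)^+ .
\]
In this case we call $[s_i,s_j]$ a \emph{block} if $\zeta_{ij}>0$, which forces $i<j$.

The blocks do not overlap. Every other non-zero term comes from a subinterval of a cell that belongs to no block, and these subintervals do not overlap either. Hence the sum over $\mathcal P$ is at most
\begin{equation}\label{tiling}
\sum_{\text{blocks }[s_i,s_j]}\zeta_{ij}+\sum_{\text{remaining cells }I}\xi_I .
\end{equation}
It follows that $e^{Z(\lambda,\varepsilon)}$ is at most the sum of the exponentials of (\ref{tiling}) over all ways of tiling $[0,T]$ by blocks and cells.

By (\ref{mgf}) and (\ref{grid}), a block of $l$ cells satisfies $\UU_{[s_i,s_j]}[e^{\zeta_{ij}}]\le Ce^{-\beta}(1+l)^\nu e^{-\varepsilon(l-1)}$. Together with Lemma \ref{cell} and (\ref{submult}) this gives
\[
\UU_{[0,T]}[e^{Z(\lambda,\varepsilon)}]\le u_n:=\sum_{k\ge1}\ \sum_{l_1+\dots+l_k=n}q_{l_1}\cdots q_{l_k},
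\]
where, for $l\ge1$,
\[
q_l=(1+Ce^{-\beta})1_{\{l=1\}}+Ce^{-\beta}(1+l)^\nu e^{-\varepsilon(l-1)}.
\]
Now $\sum_lq_l\le1+C(\varepsilon/e)^{\beta_0/3}\varepsilon^{-\nu-1}$. We fix $\beta_0$ so large that this is at most $1+\varepsilon$ for all $\varepsilon\in(0,1]$. The recursion $u_n=\sum_{l=1}^nq_lu_{n-l}$, with $u_0=1$, then gives $u_n\le(1+\varepsilon)^n$ by induction. Since $n\le1+\lambda^2T$, the proof is complete.
\end{proof}

For $K\ge1$ we define
\[
\chi_K(r)=\min\{r,K\psi(r)\},\qquad W_K(I)=\sup_{\mathcal P\text{ of }I}\ \sum_{[u,v]\in\mathcal P}\chi_K\big(\rho(\X_u,\X_v)\big),
\]
and we write $W_K=W_K([0,T])$. Since $\chi_K(r)=r$ for $r\ge1$, large increments are counted at their full cost. Nevertheless $W_K$ satisfies the same bound, to leading order, as a single increment.

\begin{proposition}\label{W}
There is a constant $C$, depending only on $L,C_0,\nu$ and $K$, such that for all $\theta,T,R>0$
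\begin{align}
\log\UU_{[0,T]}\big[e^{\theta W_K}\big]&\le1+T\big(\theta^2+C\theta\log(2+\theta)\big),\label{W mgf}\\
\log\UU_{[0,T]}\big[1_{\{W_K\ge R\}}\big]&\le1-\frac{R^2}{4T}+CR\log\Big(2+\frac RT\Big).\label{W tail}
\end{align}
\end{proposition}

\begin{proof}
In this proof constants may also depend on $K$. For $\lambda\ge e$ and $k\ge0$ put
\[
c=\frac{\beta_0\log(e\lambda)}\lambda,\qquad\lambda_k=2^k\lambda,\qquad b_k=\beta_0\log\big(e(k+1)^2\big),\qquad c_k=\frac{b_k}{\lambda_k}.
\]
We take $\lambda$ larger than a constant, so that $c\le1$ and $4c_k\le2^{-k/2}$ for all $k$. Note that $c_0\le c$. We bound $\chi_K(r)$, for $r>0$, in three ranges.

\emph{(a) If $r\ge2c$, then $\chi_K(r)\le(1+4Kc)(r-c)$.} For $r\le1/(2K)$ we have $Kr^2\le r/2\le r-c$. For $r\ge1/(2K)$ we have $c\le2Kcr\le4Kc(r-c)$, and so $r\le(1+4Kc)(r-c)$.

\emph{(b) If $2c_0\le r<2c$, then $\chi_K(r)\le4Kc(r-c_0)$.} Indeed $Kr^2\le2Kcr$ and $r\le2(r-c_0)$.

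\emph{(c) If $r<2c_0$, and $k\ge1$ is the least index with $2c_k\le r$, then $\chi_K(r)\le C\lambda_k^{-1}(r-c_k)$.} Here $r<2c_{k-1}\le4c_k\le2^{-k/2}$, so $\ell(r)\ge b_k/C$. Hence $\psi(r)\le Crc_k/b_k=Cr/\lambda_k$, and $r\le2(r-c_k)$.

Let $Z=Z(\lambda,1/\lambda)$ and $Z_k=Z(\lambda_k,(k+1)^{-2})$. Consider an interval of length $h$ across which the $\rho$-increment is $r$, and let $z$ and $z_k$ be its summands in the definitions of $Z$ and $Z_k$. Then
\[
r-c\le(\lambda+1)h+z/\lambda,\qquad r-c_k\le2\lambda_kh+z_k/\lambda_k .
\]
Substitute these into whichever of (a), (b), (c) applies. The coefficient of $h$ is respectively $(1+4Kc)(\lambda+1)$, $8Kc\lambda$ or $C$. In each case it is at most $\lambda+C\log\lambda$. Summing over a partition, we obtain
\begin{equation}\label{pathwise}
W_K\le T(\lambda+C\log\lambda)+vZ+\sum_{k\ge0}v_kZ_k,
\end{equation}
where $v=(1+4Kc)/\lambda$, $v_0=4Kc/\lambda$, and $v_k=C\lambda_k^{-2}$ for $k\ge1$.

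The total weight $S=v+\sum_kv_k$ satisfies $S\le\lambda^{-1}(1+C_1\lambda^{-1}\log\lambda)$ for a constant $C_1$. Hence $1/S\ge\lambda-C_1\log\lambda$. Let $\theta\ge\theta_0$, where $\theta_0$ is a large constant, and choose $\lambda=\theta+2C_1\log\theta$. Then $\lambda\le\theta^2$, and so $\theta S\le1$. We may therefore apply (\ref{Holder}) with the weights $\theta v$ and $\theta v_k$. By (\ref{pathwise}) and Proposition \ref{renewal},
\begin{align*}
\log\UU_{[0,T]}[e^{\theta W_K}]
&\le\theta T(\lambda+C\log\lambda)+\theta S+\theta T\Big(v\lambda+\sum_{k\ge0}\frac{v_k\lambda_k^2}{(k+1)^2}\Big)\\
&\le1+\theta T(\lambda+C\log\lambda).
\end{align*}
This proves (\ref{W mgf}) for $\theta\ge\theta_0$. For $\theta<\theta_0$, (\ref{Holder}) bounds the left-hand side by $(\theta/\theta_0)(1+CT)$, which suffices. Finally, (\ref{W tail}) follows from Chebyshev's inequality with $\theta=R/2T$.
\end{proof}

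\section{Exact tails for the accumulated local variation}\label{main}

We fix a gauge $\varphi$, for instance $\varphi(r)=r^p$ with $p>2$, and write $M=M(\X,[0,T])$ and $N=N(\X,[0,T])$. The lower bound needs one further lemma, which uses only the symmetry of the semigroup.

\begin{lemma}\label{shuttle}
Let $A,A'\in\mathcal O$, let $h>0$, and let $n\ge2$ be even. Let $\Omega_n$ be the event that, for $0\le j\le n$, the point $\X_{jh}$ lies in $A$ when $j$ is even and in $A'$ when $j$ is odd. Then
\[
\int_A\PP^y(\Omega_n)\,d\mu(y)\ge\mu(A)\bigg(\frac{\langle1_A,P_h1_{A'}\rangle}{\sqrt{\mu(A)\mu(A')}}\bigg)^n .
\]
\end{lemma}

\begin{proof}
Let $Sf=1_{A'}P_h(1_Af)$. The left-hand side equals $\langle1_A,(S^*S)^{n/2}1_A\rangle$. By Jensen's inequality for the spectral measure of $S^*S$, this is at least $\mu(A)\big(\|S1_A\|_2^2/\mu(A)\big)^{n/2}$. By the Cauchy--Schwarz inequality, $\|S1_A\|_2\ge\mu(A')^{-1/2}\langle1_A,P_h1_{A'}\rangle$.
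\end{proof}

\begin{theorem}\label{main thm}
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] (H2) is satisfied, and $\PP=\PP^x$ for an arbitrary $x\in E$;
\item[(ii)] (H1) is satisfied, and $\PP=\PP^\pi$ for a probability measure $\pi=e^{-\Phi}\mu$ with $\Phi$ Lipschitz.
\end{enumerate}
Then $\X$ has finite $\varphi$-variation on compact intervals $\PP$-almost surely, and there is a constant $C$ such that
\begin{equation}\label{main upper}
\PP(M>R)\le C\exp\Big(-\frac{\kappa^2R^2}{4T}+CR\log\Big(2+\frac RT\Big)\Big)\qquad\text{for all }R,T>0 .
\end{equation}
Moreover, for every $T>0$,
\begin{equation}\label{main limit}
\lim_{R\to\infty}\frac1{R^2}\log\PP(M>R)=-\frac{\kappa^2}{4T}.
\end{equation}
In case (i), $\kappa$ is given by (\ref{kappa}) and $C$ does not depend on $x$. For the laws $\PP^{a,x}$ of Example \ref{MRP}, $C$ depends only on $\g$, $\Lambda$ and $\varphi$.
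\end{theorem}

\begin{proof}
Take $\UU$ and $\rho$ from the corresponding part of Lemma \ref{cost exists}. We have $\kappa\bar\varphi(d)\le\rho$. We also have $\kappa\bar\varphi(d)\le C\kappa\psi(L\rho)\le K\psi(\rho)$ for a suitable $K\ge1$. Thus $\kappa\bar\varphi(d)\le\chi_K(\rho)$. By Lemma \ref{identity}, whenever $W_K$ is finite, $M$ is defined and
\[
\kappa M\le W_K .
\]
In Example \ref{MRP} we have $\kappa\le\Lambda^{1/2}/\bar\varphi(1)$, so $K$ can be chosen independently of $a$.

We claim that
\begin{equation}\label{true mgf}
\EE\big[e^{\theta W_K}\big]\le C\exp\Big(T\big(\theta^2+C\theta\log(2+\theta)\big)\Big)\qquad(\theta,T>0).
\end{equation}
In case (i) this is (\ref{W mgf}). In case (ii) put $f=e^{-\Phi/2}$, so that $\|f\|_2=1$. Since $d(\X_0,\X_T)\le L\rho(\X_0,\X_T)\le L(1+W_K)$, there is a constant $\theta_1$ such that $f(\X_0)\le f(\X_T)e^{\theta_1(1+W_K)}$. Therefore
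\[
\EE^\pi\big[e^{\theta W_K}\big]=\int f(y)\,\EE^y\big[f(\X_0)e^{\theta W_K}\big]\,d\mu(y)\le e^{\theta_1}\,\UU^2_{[0,T]}\big[e^{(\theta+\theta_1)W_K}\big].
\]
Now (\ref{W mgf}) gives (\ref{true mgf}) for $\theta\ge1$, and Jensen's inequality extends it to $\theta<1$. In particular $W_K<\infty$ almost surely. Chebyshev's inequality with $\theta=\kappa R/2T$ gives (\ref{main upper}), and hence the upper bound in (\ref{main limit}).

For the lower bound, take $A,A'\in\mathcal O$ with $F:=\bar\varphi(d(A,A'))>0$ and $\D(A,A')<\infty$. In case (i) fix $s\in(0,T)$, and in case (ii) let $s=0$. On $A$, the law of $\X_s$ dominates $c\mu$ for some $c>0$. This follows from (\ref{HKL}) in case (i), and from the boundedness of $\Phi$ on $A$ in case (ii).

Let $n$ be the least even integer with $nF>R$, and let $h=(T-s)/n$. If the path after time $s$ belongs to $\Omega_n$, then $M\ge nF>R$ by (\ref{M formula}). The Markov property, Lemma \ref{shuttle} and (\ref{AH}) give
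\[
\log\PP(M>R)\ge n\log\langle1_A,P_h1_{A'}\rangle-O(n)=-\frac{n^2\big(\D(A,A')^2+o(1)\big)}{4(T-s)}
\]
as $R\to\infty$. Since $n/R\to1/F$,
\[
\liminf_{R\to\infty}\frac1{R^2}\log\PP(M>R)\ge-\frac{\D(A,A')^2}{4(T-s)F^2}.
\]
It remains to let $s\downarrow0$ in case (i), and to optimise over $A$ and $A'$.
\end{proof}

\begin{remark}\rm
Case (ii) includes the stationary process when $\mu$ is finite. When the volume of balls grows at most exponentially, one may take $\Phi=c\,d(y_0,\cdot)+c'$ with $c$ large. Under (H1) alone there is no bound that is uniform in the starting point. For example, the Ornstein--Uhlenbeck process on $\mathbb R$ satisfies (H1), while $\PP^x(M>R)\to1$ as $x\to\infty$.
\end{remark}

\subsection{Tails for the greedy partition}

The greedy partition must fill each interval completely, so its constant is given by a different variational problem. Assume (H2). A \emph{chain} is a finite sequence $y_0,\dots,y_k$ in $E$. Its \emph{length} is $\sum_i\dE(y_{i-1},y_i)$ and its \emph{value} is $\sum_i\varphi(d(y_{i-1},y_i))$. Let $\mathcal L(\alpha)$ be the infimum of the lengths of chains of value at least $\alpha$, and put $\kappa_*=\mathcal L(1)$.

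By (\ref{kappa}) we have $\kappa\le\kappa_*$. Chains that alternate $\lceil1/\bar\varphi(d(y,z))\rceil$ times between two points $y,z$ show that $\kappa_*\le2\kappa$. Since $E$ is connected, for all small $u$ we can extend any chain by a step of $d$-size $u$. Hence $\mathcal L(\alpha)\le\mathcal L(\alpha+\varphi(u))\le\mathcal L(\alpha)+\Lambda^{1/2}u$, and $\mathcal L$ is continuous.

\begin{theorem}\label{N thm}
Assume (H2). For every $x\in E$ and $T>0$,
\[
\lim_{n\to\infty}\frac1{n^2}\log\PP^x(N\ge n)=-\frac{\kappa_*^2}{4T}.
\]
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $\rho=\dE$. For small $\delta>0$ put $K=\delta^2/\psi(\delta^2)\ge\delta^{-2}$. Then $\chi_K(r)=r$ for $r\ge\delta^2$, and $\psi(r)\le\delta\chi_K(r)$ for $r\le\delta$. We claim that
\begin{equation}\label{one greedy}
\omega(s,t)=1\quad\Longrightarrow\quad W_K([s,t])\ge\mathcal L(1-C\delta),
\end{equation}
with $C$ independent of $\delta$. In proving this we may assume that $W_K([s,t])\le\kappa_*$.

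Let $s=\sigma_0<\dots<\sigma_k\le t$ be the successive times at which the path has moved a $\rho$-distance $\delta^2$. The chain $(\X_{\sigma_j})$ has length $k\delta^2\le W_K([s,t])$. Choose a partition of $[s,t]$ whose $\varphi$-sum is at least $1-\delta$. Each of its terms is at most $1$, so we may replace $\varphi$ by $\bar\varphi$.

The intervals with $\rho$-increment less than $\delta$ contribute at most $C\delta W_K([s,t])\le C\delta$ to this sum. There are at most $\kappa_*/\delta$ other intervals. Move every point of the partition back to the last $\sigma_j$ not exceeding it. As $\bar\varphi$ is Lipschitz, the term of each of these other intervals changes by at most $C\delta^2$. We obtain a subchain of $(\X_{\sigma_j})$ of value at least $1-C\delta$. Its length is at most $k\delta^2$, by the triangle inequality. This proves (\ref{one greedy}).

Summing over the greedy intervals gives $\mathcal L(1-C\delta)N\le W_K$. Now apply (\ref{W tail}), let $n\to\infty$, and then let $\delta\downarrow0$.

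\emph{Lower bound.} Take a chain $y_0,\dots,y_k$ of value greater than $1$, with steps $l_i=\dE(y_{i-1},y_i)>0$ and length $l$. Let $B_i=B(y_i,\delta)$, where $\delta<1$ is so small that every chain $z_0,\dots,z_k$ with $z_i\in B_i$ has value greater than $1$. For $y\in B_i$,
\[
\PP^y(\X_t\in B_j)\ge\inf_{z\in B_i}p(\delta t,y,z)\ \langle1_{B_i},P_{(1-\delta)t}1_{B_j}\rangle .
\]
By (\ref{HKL}), (\ref{AH}) and (\ref{D=d}),
\begin{equation}\label{step}
\liminf_{t\downarrow0}\ t\log\inf_{y\in B_i}\PP^y(\X_t\in B_j)\ge-C\delta-\frac{\dE(y_i,y_j)^2}{4(1-\delta)}.
\end{equation}

Fix $s\in(0,T)$. We require that $\X_s\in B_0$, which has positive probability. We then require the path to run through the balls $n$ times, alternately forwards and backwards, each step between $B_{i-1}$ and $B_i$ taking time $(T-s)l_i/(nl)$. Every run has $\omega>1$, so its interior contains a greedy time. Hence $N\ge n$ on this event. By the Markov property and (\ref{step}),
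\[
\liminf_{n\to\infty}\frac1{n^2}\log\PP^x(N\ge n)\ge-\sum_{i=1}^k\frac{l}{(T-s)l_i}\Big(C\delta+\frac{l_i^2}{4(1-\delta)}\Big).
\]
As $\delta,s\downarrow0$ the right-hand side tends to $-l^2/4T$. By continuity of $\mathcal L$, we can take $l$ arbitrarily close to $\kappa_*$.
\end{proof}

\begin{remark}\rm
Let $\varphi(r)=r^p$ in Example \ref{MRP}. Since $r^p\wedge1\le r$, with equality at $r=1$, we have $\Lambda^{-1/2}\le\kappa\le\kappa_*\le\Lambda^{1/2}$. If the variation is measured with $d^a$, then $\kappa=\kappa_*=1$. If $a$ is constant with largest eigenvalue $a_{\max}$, then $d^a\ge a_{\max}^{-1/2}d_{CC}$, with equality along a horizontal line, and so $\kappa=\kappa_*=a_{\max}^{-1/2}$. In all cases (\ref{main upper}) also holds for $N$, because $N\le M$.
\end{remark}

\subsection{Optimality and applications}

We return to Example \ref{MRP}. By Example \ref{BM}, the correction term in (\ref{main upper}) cannot be replaced by $o(R\log R)$. The range of gauges cannot be extended to any $\varphi$ with $\varphi(r)/\psi(r)\to\infty$ as $r\downarrow0$, since Brownian motion then has infinite $\varphi$-variation almost surely \cite{Taylor1972}. We now show that the lower bound in (\ref{main limit}) admits no general rate.

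\begin{proposition}\label{slow}
Let $\varphi(r)=r^p$ with $p>2$, let $T>0$, and let $\eta(R)=o(R^2)$. There is a continuous $a\in\Xi(2)$ for which $\kappa=1$ and
\[
\log\PP^{a,0}(M>R)\le-\frac{R^2}{4T}-\eta(R)\qquad\text{for all large }R.
\]
\end{proposition}

\begin{proof}
Write $d=d_{CC}$. Let $a(y)=\alpha(d(0,y))I$, where $\alpha:[0,\infty)\to[\frac12,1]$ is continuous and increases to $1$. Then $d^a\ge d$. Also $d^a(y,z)\to1$ as $y\to\infty$ with $d(y,z)=1$, because $a$ tends to $I$ uniformly near a geodesic from $y$ to $z$. So $\kappa=1$. Take $\rho=d^a$, and choose $K$, independently of $\alpha$, such that $\sqrt2\,\bar\varphi\le K\psi$.

Let $R\ge1$ and $\gamma=\alpha(6R)^{-1/2}\in[1,\sqrt2]$. Suppose that $y$ and $z$ lie within $d$-distance $2R$ of $0$. The function $f=\gamma\big(d(y,\cdot)\wedge d(y,z)\big)$ is constant outside $B(0,6R)$, so $d\Gamma(f)\le d\mu$. Thus $d^a(y,z)\ge\gamma d(y,z)$, and consequently $\gamma\bar\varphi(d(y,z))\le\chi_K(d^a(y,z))$.

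If $W_K\le2R$, the path stays within distance $2R$ of $0$, and so $\gamma M\le W_K$. Hence $\{M>R\}\subset\{W_K\ge\gamma R\}$. By (\ref{W tail}),
\[
\log\PP^{a,0}(M>R)\le1-\frac{R^2}{4T\alpha(6R)}+CR\log\Big(2+\frac RT\Big),
\]
with $C$ independent of $\alpha$. It suffices to let $\alpha$ tend to $1$ slowly enough.
\end{proof}

We finish with the two applications mentioned in the introduction.

\begin{corollary}\label{appl}
Let $a\in\Xi(\Lambda)$ and $x\in\g$.

(i) If $|Y|\le C_1\exp(C_1M)$, then $\EE^{a,x}|Y|^q\le e^{Cq^2}$ for all $q\ge1$, where $C$ depends only on $\g,\Lambda,\varphi,T$ and $C_1$.

(ii) The $n$-th level $\X^n_{0,T}$ of the signature satisfies $\EE^{a,x}|\X^n_{0,T}|\le(CT/n)^{n/2}$ for all $n\ge1$ and $T>0$, where $C$ depends only on $\g$ and $\Lambda$.
\end{corollary}

\begin{proof}
Part (i) follows from (\ref{true mgf}) and $\kappa M\le W_K$.

For (ii), recall that the family of laws $\PP^{a,x}$, with $a\in\Xi(\Lambda)$ and $x\in\g$, is invariant under diffusive scaling \cite{FV2008,FV2010}. So we may assume that $T=n$. Take $\varphi(r)=r^{5/2}$. By Lyons's extension theorem \cite{Lyons1998}, $|\X^k_{s,t}|\le C^k$ for all $k$ on each of the $N+1$ greedy intervals. Chen's identity then gives
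\[
|\X^n_{0,n}|\le\binom{N+n}{n}C^n\le(2C)^n2^M .
\]
By (\ref{true mgf}) with $T=n$, we have $\EE^{a,x}[2^M]\le C^n$.
\end{proof}

\end{document}
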